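\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\va}{\stackrel{v}{\to}}
\newcommand{\ppa}{\stackrel{pp}{\to}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\title{\bf Random walks with random rates\\ and their singular diffusion limit:\\
a short proof of convergence and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a simple random walk on $\Z$ whose mean holding times $\tau_i$ are
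i.i.d., with a regularly varying tail of index $-\alpha$, $0<\alpha<1$. Fontes,
Isopi and Newman proved that the rescaled law of $X_t$ given $\tau$ converges,
together with its individual atoms, to that of a singular diffusion. Their main
tool is a continuity theorem for Brownian motion time-changed by an arbitrary
speed measure $\mu$. We give a short proof of both results in their full
generality. Convergence of the atoms follows from weak convergence and a single
inequality, $\P(Y_t\in A)^2\le K\mu(A)$, which is checked on a finite Markov
chain. No transition densities, local limit theorem or convergence in path space
are needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:int}

In this paper we give a short proof of the theorem of Fontes, Isopi and
Newman~\cite{FIN} on the scaling limit of the one-dimensional random walk with
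random rates, also called the symmetric Bouchaud trap model. The convergence in
that theorem keeps track of the probabilities of single sites, and for this
reason it describes both localization and aging.

\begin{defin}[Random walk with random rates]
\label{def:walk}
Let $\tau=(\tau_i:i\in\Z)$ be i.i.d.\ strictly positive random variables with
$\P(\tau_0>u)=u^{-\alpha}L(u)$, where $0<\alpha<1$ and $L$ is positive and slowly
varying at infinity. Given $\tau$, the walk $X$ starts at $0$, waits at site $i$
for an exponential time of mean $\tau_i$, and then moves to $i-1$ or $i+1$ with
equal probabilities.
\end{defin}

Localization is measured by
\[
q_t=\E\sum_{i\in\Z}\P(X_t=i\,|\,\tau)^2 ,
\]
the chance that two independent walkers in one environment occupy the same site
at time $t$. To rescale the walk, put $Q(p)=\inf\{u\ge0:\P(\tau_0>u)\le p\}$ for
$0<p<1$, take any positive numbers $c_\e$ with $c_\e Q(\e)\to1$ as $\e\to0$ (so
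that $c_\e\to0$), and set
\[
Z^\e_s=\e X_{s/(\e c_\e)} .
\]

\begin{defin}[The limiting diffusion]
\label{def:Z}
Let $\rho=\sum_jw_j\delta_{x_j}$, where the $(x_j,w_j)$ are the points of a
Poisson process on $\R\times(0,\infty)$ with intensity
$dx\,\alpha w^{-1-\alpha}dw$. Given $\rho$, the process $Z$ is an independent
Brownian motion started at $0$ and time-changed with speed measure $\rho$, as in
\eqref{eq:tc} below.
\end{defin}

The following is Theorem~1.1 of \cite{FIN}, together with the properties of the
limit stated there. The precise mode of convergence is given in
Theorem~\ref{teo:sca}.

\begin{teo}
\label{teo:main}
For each $s>0$, the law of $Z^\e_s$ given $\tau$, viewed as a random probability
measure, converges in distribution as $\e\to0$ to the law of $Z_s$ given $\rho$,
and
\begin{equation}
\label{eq:main}
q_{s/(\e c_\e)}\longrightarrow\E\sum_{z\in\R}\P(Z_s=z\,|\,\rho)^2 .
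\end{equation}
The right-hand side is a number $q_\infty\in(0,1)$ that does not depend on $s$,
and $q_t\to q_\infty$ as $t\to\infty$.
\end{teo}

Weak convergence of time-changed Brownian motions goes back to
Stone~\cite{S}. It does not imply \eqref{eq:main}, because an atom of the limit
could be shared among many nearby sites. In \cite{FIN} this is ruled out by a
deterministic continuity theorem. Its proof combines transition densities of
quasidiffusions, convergence in path space, a spectral bound on return
probabilities, and four estimates on the path during a short final time interval.
Ben Arous and \v{C}ern\'y~\cite{BC} apply the same theorem to asymmetric trap
models, and Croydon, Kious and Scali~\cite{CKS} prove related results for random
conductances.

The closest later work is that of Noda~\cite{N}, who recovers the aging result of
\cite{FIN} as a case of a theorem on resistance metric spaces. His route is
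through precompactness of the transition densities, in the tradition of the local
limit theorems of Croydon and Hambly~\cite{CH}; see Oishi~\cite{O} for
quantitative results of this kind. It requires continuous densities and
equicontinuity estimates for them. The environments are coupled in \cite{N} by
constructing a Polish metric and applying Skorohod's representation theorem.

Our observation is that the densities need not be shown to converge, or to be
continuous, or even be introduced. If $Y$ has speed measure $\mu$ and starts at
$0$, then
\begin{equation}
\label{eq:key}
\P(Y_t\in A)^2\le\Big(\frac1{\mu((-r,r))}+\frac rt\Big)\,\mu(A).
\end{equation}
Take for $A$ a short interval around a deep trap, with the trap itself removed.
This set has little speed measure, so it has little probability. The trap
therefore carries almost all the probability of the interval, and the latter is
controlled by weak convergence.

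Inequality \eqref{eq:key} is a form of the standard on-diagonal heat kernel
bound; compare Barlow, Coulhon and Kumagai~\cite{BCK} and
Kigami~\cite[Theorem~10.4]{K}. The energy argument for it is also standard. What
is new, to our knowledge, is that this upper bound alone yields the continuity
theorem.

Section~\ref{sec:cont} proves \eqref{eq:key} and the continuity theorem.
Section~\ref{sec:coup} couples the environments at all scales by reading them off
one homogeneous Poisson process. This adapts the series representation of
LePage, Woodroofe and Zinn~\cite{LWZ}, and replaces the six lemmas on transformed
stable increments in \cite{FIN}. Section~\ref{sec:sca} combines the two. We quote
only classical facts about Brownian local time and regular variation, each stated
where it is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A continuity theorem for speed measures}
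\label{sec:cont}

Let $B$ be a standard Brownian motion with $B_0=0$, and let $\ell(s,y)$ be its
local time, the jointly continuous density of its occupation measure up to time
$s$. We use the following facts \cite[Chapter~VI]{RY}. The function
$\ell(b,\cdot)-\ell(a,\cdot)$ is nonnegative and vanishes off $B([a,b])$. Almost
surely $\ell(s,0)>0$ for all $s>0$. For each $y$, almost surely
$\ell(s,y)\to\infty$ as $s\to\infty$. The local time gathered at the starting
point before reaching another given point is exponentially distributed.

A {\em speed measure} is a nonzero, locally finite measure $\mu$ on $\R$. The
process with speed measure $\mu$ started at $x$ is defined by
\begin{equation}
\label{eq:tc}
\phi_s=\int\ell(s,y-x)\,\mu(dy),\qquad
\psi_t=\inf\{s:\phi_s>t\},\qquad Y_t=x+B_{\psi_t}.
\end{equation}
The clock $\phi$ is continuous and nondecreasing, starts at $0$, and almost surely
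tends to infinity. For speed measures $\mu_\e$ we define $\phi^\e,\psi^\e,Y^\e$ in
the same way, {\em with the same Brownian motion}.

We also use the classical description of the lattice case \cite[Section~3]{S}.
Let $\Lambda$ be $h\Z$, or a finite segment of $h\Z$ containing $0$, and let
$\mu=\sum_{z\in\Lambda}m_z\delta_z$ with all $m_z>0$. Then, for $x=0$,
\begin{equation}
\label{eq:chain}
\text{$Y$ is the Markov chain jumping from $z$ to each neighbor in $\Lambda$ at
rate $\frac1{2hm_z}$.}
\end{equation}
Indeed, the local time gathered at $z$ before $B$ reaches a neighbor is
exponential with mean $h$, or $2h$ if $z$ is an endpoint of $\Lambda$.

For locally finite measures, $\nu_\e\va\nu$ denotes vague convergence:
$\int f\,d\nu_\e\to\int f\,d\nu$ for all continuous $f$ of compact support. If all
the measures are probabilities, this is weak convergence.

\begin{defin}[Point process convergence \cite{FIN}]
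Let $V(\nu)$ be the set of pairs $(y,\nu(\{y\}))$ with $\nu(\{y\})>0$. We write
$\nu_\e\ppa\nu$ if, whenever $U$ is open with compact closure in
$\R\times(0,\infty)$ and $\partial U\cap V(\nu)=\emptyset$, we have
$|V(\nu_\e)\cap U|=|V(\nu)\cap U|$ for all small $\e$.
\end{defin}

We say that points $y_\e$ {\em match} $y$ for the family $(\nu_\e,\nu)$ if
\[
y_\e\to y\qquad\text{and}\qquad\nu_\e(\{y_\e\})\to\nu(\{y\}).
\]
If $\nu_\e\va\nu$ and $y$ is not an atom of $\nu$, then $y_\e=y$ matches $y$. The
next two elementary statements are Propositions~2.1 and~2.2 of \cite{FIN}; we
include their proofs.

\begin{prop}
\label{prop:match}
Suppose $\nu_\e\va\nu$. Then $\nu_\e\ppa\nu$ if and only if every $y\in\R$ can be
matched.
\end{prop}

\pf{Proof.}
The set $V(\nu)$ is locally finite in $\R\times(0,\infty)$. So point process
convergence, applied to small discs around a point of $V(\nu)$, provides a match
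for each atom.

Conversely, fix a match for every point, and let $U$ be as in the definition. For
small $\e$, the matches of the finitely many points of $V(\nu)\cap U$ give as many
distinct points of $V(\nu_\e)\cap U$. Suppose that along some sequence $\e\to0$
there is a further point $(z_\e,v_\e)\in V(\nu_\e)\cap U$. We may assume that it
converges to some $(z,v)\in\bar U$; then $v>0$. Let $y_\e$ be the match of $z$. If
$z_\e\ne y_\e$ infinitely often, vague convergence gives
$\nu(J)\ge\nu(\{z\})+v$ for every compact neighborhood $J$ of $z$, which is
impossible. So $z_\e=y_\e$ eventually. But then
$(z,v)\in V(\nu)\cap\bar U=V(\nu)\cap U$, and $(z_\e,v_\e)$ has already been
counted. \done

\begin{prop}
\label{prop:sq}
If probability measures satisfy $\nu_\e\va\nu$ and $\nu_\e\ppa\nu$, then
$\sum_y\nu_\e(\{y\})^2\to\sum_y\nu(\{y\})^2$.
\end{prop}

\pf{Proof.}
The sum on the left is the mass given by $\nu_\e\otimes\nu_\e$ to the diagonal, a
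closed set, so weak convergence bounds its $\limsup$. Matching any finite set of
atoms of $\nu$ bounds its $\liminf$. \done

We can now state the continuity theorem. Its first assertion is Theorem~2.1 of
\cite{FIN}.

\begin{teo}
\label{teo:cont}
Fix $x\in\R$ and $t>0$, and let $\bar\mu_\e,\bar\mu$ be the laws of $Y^\e_t,Y_t$.
If the speed measures satisfy $\mu_\e\va\mu$ and $\mu_\e\ppa\mu$, then
\[
\bar\mu_\e\va\bar\mu\qquad\text{and}\qquad\bar\mu_\e\ppa\bar\mu .
\]
Moreover, whenever $y_\e$ matches $y$ for $(\mu_\e,\mu)$,
\begin{equation}
\label{eq:sym}
\P\big(\{Y^\e_t=y_\e\}\,\triangle\,\{Y_t=y\}\big)\to0 .
\end{equation}
\end{teo}

\begin{rmk}
\label{rmk:ext}
\rm The process $Y^\e$ may be started at $x_\e\to x$ and observed at time
$t_\e\to t$. This amounts to translating $\mu_\e$ and multiplying it by $t/t_\e$,
which preserves the hypotheses. The theorem also extends to joint laws at several
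times: apply Lemma~\ref{lem:stone} below and \eqref{eq:sym} to each coordinate,
and note that the proof of Proposition~\ref{prop:match} works in $\R^m$.
\end{rmk}

By translation we take $x=0$ from now on. We need two lemmas. The first is the
fixed-time case of Stone's theorem~\cite{S}, with essentially the argument given
in \cite{FIN}.

\begin{lem}
\label{lem:stone}
If $\mu_\e\va\mu$ and $t>0$, then $Y^\e_t\to Y_t$ almost surely.
\end{lem}

\pf{Proof.}
Consider the stopping time $\sigma=\inf\{s:\phi_s\ge t\}$. The point $B_\sigma$
lies in the support of $\mu$, since otherwise $\phi$ would be constant just before
$\sigma$. By the strong Markov property, almost surely, for every $\delta>0$ the
function $\ell(\sigma+\delta,\cdot)-\ell(\sigma,\cdot)$ is positive at $B_\sigma$,
and hence on a neighborhood of $B_\sigma$. Thus
\[
\phi_{\sigma-\delta}<t<\phi_{\sigma+\delta}\qquad(0<\delta<\sigma),
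\]
and in particular $\psi_t=\sigma$. Each $\ell(s,\cdot)$ is continuous with compact
support, so $\phi^\e_s\to\phi_s$ for all $s$. The two strict inequalities
therefore hold for $\phi^\e$ when $\e$ is small. Hence $\psi^\e_t\to\psi_t$, and
the lemma follows from the continuity of $B$. \done

\begin{lem}
\label{lem:key}
Let $\mu$ be a speed measure, $t>0$, and $I=(-r,r)$ an interval with $\mu(I)>0$.
Then \eqref{eq:key} holds for every Borel set $A$. In particular,
$\bar\mu\ll\mu$.
\end{lem}

\pf{Proof.}
It suffices to show that, for continuous $f$ of compact support,
\begin{equation}
\label{eq:f}
\big(\E f(Y_t)\big)^2\le\Big(\frac1{\mu(I)}+\frac rt\Big)\int f^2\,d\mu .
\end{equation}
The bound then follows for open $A$ by letting $0\le f\uparrow1_A$, and for Borel
$A$ by outer regularity. Next, the measures
\[
\mu_n=\sum_{|k|\le n^2}\Big(\mu\big([\tfrac kn,\tfrac{k+1}n)\big)+n^{-3}\Big)
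\delta_{k/n}
\]
converge vaguely to $\mu$, so that $\liminf\mu_n(I)\ge\mu(I)$. By
Lemma~\ref{lem:stone}, \eqref{eq:f} passes from the $\mu_n$ to $\mu$. We may thus
assume that $Y$ is a chain as in \eqref{eq:chain}, with $\Lambda$ finite.

Let $u_s(z)$ be the expectation of $f$ at time $s$ for the chain started at $z$.
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm
of $L^2(\mu)$, and put
\[
\en(u,v)=\frac1h\sum_{z,\,z+h\in\Lambda}\big(u(z+h)-u(z)\big)\big(v(z+h)-v(z)\big).
\]
The backward equation and summation by parts give
$2\langle\dot u_s,v\rangle=-\en(u_s,v)$ for every $v$. Taking $v=u_s$ and
$v=\dot u_s$, we find
\[
\frac d{ds}\Big(\|u_s\|^2+s\,\en(u_s,u_s)\Big)=-4s\,\|\dot u_s\|^2\le0 .
\]
So $u=u_t$ satisfies $\|u\|^2+t\,\en(u,u)\le\|f\|^2$. Let $z$ minimize $|u|$ over
$\Lambda\cap I$. Then $u(z)^2\le\|u\|^2/\mu(I)$, while Cauchy--Schwarz along the
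edges from $0$ to $z$ gives $(u(0)-u(z))^2\le r\,\en(u,u)$. By Cauchy--Schwarz
once more,
\[
u(0)^2\le\Big(\frac{\|u\|}{\sqrt{\mu(I)}}+\sqrt{r\,\en(u,u)}\Big)^2
\le\Big(\frac1{\mu(I)}+\frac rt\Big)\Big(\|u\|^2+t\,\en(u,u)\Big).
\]
Since $u(0)=\E f(Y_t)$, this proves \eqref{eq:f}. \done

\pf{Proof of Theorem~\ref{teo:cont}.}
Lemma~\ref{lem:stone} gives $\bar\mu_\e\va\bar\mu$. Choose $I=(-r,r)$ with
$\mu(I)>0$. Since $\liminf\mu_\e(I)\ge\mu(I)$, the bound \eqref{eq:key} holds with
the single constant $K=2/\mu(I)+r/t$ for $\mu$ and for all $\mu_\e$ with $\e$
small.

Let $y_\e$ match $y$ for $(\mu_\e,\mu)$, and let $J\ni y$ be a bounded open
interval with $\mu(\partial J)=0$. For small $\e$ we have $y_\e\in J$, and the
probability in \eqref{eq:sym} is at most
\[
\P\big(\{Y^\e_t\in J\}\,\triangle\,\{Y_t\in J\}\big)
+\sqrt{K\mu_\e(J\setminus\{y_\e\})}+\sqrt{K\mu(J\setminus\{y\})}.
\]
The first term tends to $0$ by Lemma~\ref{lem:stone}, because
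$\P(Y_t\in\partial J)=0$ by Lemma~\ref{lem:key}. Also
\[
\mu_\e(J\setminus\{y_\e\})=\mu_\e(J)-\mu_\e(\{y_\e\})\to\mu(J\setminus\{y\}).
\]
Letting $\e\to0$ and then shrinking $J$ to $\{y\}$ proves \eqref{eq:sym}. Thus
every match for $(\mu_\e,\mu)$ is a match for $(\bar\mu_\e,\bar\mu)$, and
Proposition~\ref{prop:match} gives $\bar\mu_\e\ppa\bar\mu$. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Poisson coupling for the rescaled rates}
\label{sec:coup}

By \eqref{eq:chain}, given $\tau$, the walk $Z^\e$ has the law of the process with
speed measure
\[
\rho_\e=\sum_{i\in\Z}c_\e\tau_i\,\delta_{\e i}.
\]
In this section we construct copies of the $\rho_\e$ that converge to $\rho$
almost surely.

Let $(x_j,u_j)$ be the points of a Poisson process on $\R\times(0,\infty)$ with
Lebesgue intensity; we call $u_j$ the height of the point. By a change of
variables we may take
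\[
\rho=\sum_ju_j^{-1/\alpha}\,\delta_{x_j}.
\]
Almost surely the $x_j$ are distinct, nonzero and dense, the $u_j$ are distinct,
and
\begin{equation}
\label{eq:sum}
\sum_{j:\,|x_j|\le R}u_j^{-\beta}<\infty\qquad(R<\infty,\ \beta>1).
\end{equation}
Indeed, finitely many terms have $u_j\le1$, and the sum of the others has finite
mean.

Let $U^\e_i$ be the least height of a point above the cell $[\e i,\e(i+1))$. For
each $\e$, the variables $\e U^\e_i$, $i\in\Z$, are independent and exponential
with mean one. Put $H(v)=Q(1-e^{-v})$, a positive nonincreasing function on
$(0,\infty)$. Since $Q$ maps a uniform variable to a copy of $\tau_0$, the measure
\[
\tilde\rho_\e=\sum_{i\in\Z}c_\e H(\e U^\e_i)\,\delta_{\e i}
\]
has the same law as $\rho_\e$.

\begin{prop}
\label{prop:coup}
Almost surely, $\tilde\rho_\e\va\rho$ and $\tilde\rho_\e\ppa\rho$ as $\e\to0$.
\end{prop}

\pf{Proof.}
By the inversion theorem for regularly varying functions
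\cite[Theorem~1.5.12]{BGT}, $Q(\lambda p)/Q(p)\to\lambda^{-1/\alpha}$ as $p\to0$,
for each $\lambda>0$. As $Q$ is monotone and $1-e^{-v}\sim v$, it follows that
\begin{equation}
\label{eq:H}
c_\e H(\e u)\to u^{-1/\alpha}\qquad(u>0).
\end{equation}
Fix $\beta\in(1,1/\alpha)$. By \eqref{eq:H} there is $v_0>0$ with
$H(2v)\le2^{-\beta}H(v)$ for $v\le v_0$. Iteration and monotonicity give
$H(v)\le(2\e/v)^\beta H(\e)$ for $\e\le v\le v_0$, while $H(v)\le H(v_0)$ for
$v>v_0$. Hence there is a constant $C$ such that, for all small $\e$,
\begin{equation}
\label{eq:dom}
c_\e H(\e u)\le C\,(u^{-\beta}+\e^\beta)\qquad(u\ge1).
\end{equation}

Now write $\tilde\rho_\e=\sum_jm^\e_j\,\delta_{y^\e_j}$. Here
$y^\e_j=\e\lfloor x_j/\e\rfloor$, and $m^\e_j$ equals $c_\e H(\e u_j)$ if
$(x_j,u_j)$ is the lowest point above its cell, and $0$ otherwise. Each fixed
point is the lowest above its cell for all small $\e$, because only finitely many
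lower points have $|x_k-x_j|\le1$. So by \eqref{eq:H},
\begin{equation}
\label{eq:atoms}
y^\e_j\to x_j,\qquad m^\e_j\to u_j^{-1/\alpha},\qquad
\text{and $y^\e_j$ matches $x_j$ for $(\tilde\rho_\e,\rho)$.}
\end{equation}
Only one $m^\e_j$ per cell is nonzero. So for $M\ge1$ and small $\e$,
\eqref{eq:dom} gives
\[
\sum_{j:\,|x_j|\le R,\ u_j>M}m^\e_j\ \le\
C\sum_{j:\,|x_j|\le R,\ u_j>M}u_j^{-\beta}+C\Big(\frac{2R}\e+2\Big)\e^\beta .
\]
By \eqref{eq:sum}, this tends to $0$ when $\e\to0$ and then $M\to\infty$. The
points with $|x_j|\le R$ and $u_j\le M$ are finite in number and are covered by
\eqref{eq:atoms}. Therefore
$\sum_jm^\e_jf(y^\e_j)\to\sum_ju_j^{-1/\alpha}f(x_j)$ for every continuous $f$
supported in $[-R+1,R-1]$. This is vague convergence. Point process convergence
then follows from \eqref{eq:atoms} and Proposition~\ref{prop:match}. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
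\section{Scaling limit, localization and aging}
\label{sec:sca}

Fix $s>0$. Let $\bar\rho_\e$ be the law of $Z^\e_s$ given $\tau$, and let
$\bar\rho$ be the law of $Z_s$ given $\rho$. Let $\mathcal C$ be the class of
bounded functions $F$ of a probability measure on $\R$ such that
$F(\nu_n)\to F(\nu)$ whenever both $\nu_n\va\nu$ and $\nu_n\ppa\nu$.\footnote{The
expectations below are well defined. The map $\mu\mapsto\bar\mu$ is continuous by
Lemma~\ref{lem:stone}. Each $F\in\mathcal C$ is Borel, being a continuous
function, for the two vague topologies, of the pair formed by $\nu$ and the
counting measure of $V(\nu)$, which is a Borel function of $\nu$.}
The following is Theorem~4.1 of \cite{FIN}.

\begin{teo}
\label{teo:sca}
As $\e\to0$, $\E F(\bar\rho_\e)\to\E F(\bar\rho)$ for every $F\in\mathcal C$. In
particular,
\[
\E\sum_{z\in\R}\bar\rho_\e(\{z\})^2\to\E\sum_{z\in\R}\bar\rho(\{z\})^2 .
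\]
\end{teo}

\pf{Proof.}
Replace $\rho_\e$ by $\tilde\rho_\e$, which does not change the law of
$\bar\rho_\e$. By Proposition~\ref{prop:coup} and Theorem~\ref{teo:cont}, almost
surely $\bar\rho_\e\va\bar\rho$ and $\bar\rho_\e\ppa\bar\rho$. Bounded convergence
gives the first claim. The sum of the squared atoms belongs to $\mathcal C$ by
Proposition~\ref{prop:sq}. \done

\pf{Proof of Theorem~\ref{teo:main}.}
The class $\mathcal C$ contains all bounded weakly continuous functions, so
Theorem~\ref{teo:sca} gives both the convergence in distribution and
\eqref{eq:main}.

The limit in \eqref{eq:main} does not involve the choice of $c_\e$. We may choose
$c_\e$ continuous in $\e$, by interpolating $1/Q$ linearly between the points
$1/n$, $n\ge2$. Then $s/(\e c_\e)$ passes through all large values as $\e\to0$.
Hence $q_t$ converges to the right-hand side of \eqref{eq:main} as $t\to\infty$,
and this limit cannot depend on $s$.

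By Lemma~\ref{lem:key}, $\bar\rho$ is carried by the atoms of $\rho$. So it is
purely atomic, and $q_\infty>0$. To get $q_\infty<1$, we show that
$\bar\rho(\{z\})<1$ for every atom $z$ of $\rho$. As $z\neq0$, there is an atom
$y$ of $\rho$ strictly between $0$ and $z$. If $T$ is the hitting time of $z$ by
$B$, then $\ell(T,y)$ is exponential. So with positive probability
$\phi_T\ge\rho(\{y\})\,\ell(T,y)>s$, and on this event $\psi_s<T$ and $Z_s\ne z$.
\done

\begin{rmk}
\rm The aging limits of \cite{FIN} for
\[
\P(X_{t_w+t}=X_{t_w})\qquad\text{and}\qquad
\E\sum_i\P(X_{t_w+t}=i\,|\,\tau,X_{t_w})^2 ,
\]
as $t_w\to\infty$ with $t/t_w\to\theta\in(0,\infty)$, follow as well. Take $s=1$
and $t_w=1/(\e c_\e)$. By the Markov property of the walk, both quantities have
the form $\E\sum_y\bar\rho_\e(\{y\})\,g_\e(y)$. Here $g_\e(y)\in[0,1]$ is,
respectively, the mass at $y$ or the sum of the squared atoms of the quenched law
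at time $t/t_w$ of $Z^\e$ started at $y$. Define $g$ likewise for $Z$ at time
$\theta$. In the coupling, Theorem~\ref{teo:cont}, Remark~\ref{rmk:ext} and
Proposition~\ref{prop:sq} give $\bar\rho_\e(\{y^\e_j\})\to\bar\rho(\{x_j\})$ and
$g_\e(y^\e_j)\to g(x_j)$ for every $j$. Since $\sum_j\bar\rho(\{x_j\})=1$, the
limit is $\E\sum_j\bar\rho(\{x_j\})\,g(x_j)$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
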